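\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{Lip^{\alpha}_{flag}}
\newcommand{\Sf}{\mathcal S_{flag}}
\newcommand{\I}{\mathcal I}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of the flag Lipschitz estimate]{Flag singular integrals and Lipschitz spaces on Heisenberg groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Han, Li and Tan proved that flag singular integrals on the Heisenberg group, and with them the Marcinkiewicz multipliers, are bounded on flag Lipschitz spaces of all positive orders. We give a short self-contained proof. We cut the kernel into pieces with the Euclidean Fourier transform and write each piece as a sum of Euclidean second differences. Since straight lines are cosets of one-parameter subgroups, the Lipschitz condition bounds each piece directly, and it remains to sum a geometric series in each parameter. No reproducing formula on the group, lifting, almost orthogonality or $L^2$ theory is needed.
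\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on--Zygmund theory is built around a single family of dilations. Letting the coordinates dilate independently leads to the product theory of R.~Fefferman and Stein \cite{FS}, Chang and R.~Fefferman \cite{CF}, Journ\'e \cite{J} and others. Flag singular integrals lie between the two. They arose in the work of M\"uller, Ricci and Stein \cite{MRS} on the Heisenberg group, and their general theory is developed in \cite{NRS,NRSW}.

Recall that $\Hn$ is $\mathbb C^n\times\R$ with the product
\[
(z,u)\circ(z',u')=\big(z+z',\,u+u'+2\im(z\bar z')\big)
\]
and the gauge $|(z,u)|=(|z|^2+|u|)^{1/2}$. The inverse of $x$ is $-x$. We use real coordinates $z_1,\dots,z_{2n}$, the complex ones being $z_j+iz_{n+j}$. The horizontal left-invariant vector fields are
\[
X_j=\partial_{z_j}+c_j(z)\partial_u\quad(1\le j\le 2n),\qquad c_j=2z_{n+j},\quad c_{n+j}=-2z_j\quad(1\le j\le n).
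\]
They commute with $\partial_u$, and $[X_{n+1},X_1]=4\partial_u$. We write $X^I$ for a product of $|I|$ of them, and
\[
f*K(x)=\int_{\Hn}f(x\circ y^{-1})K(y)\,dy,\qquad \check K(y)=K(y^{-1}).
\]
A normalized bump is a smooth function supported in the unit ball whose derivatives up to some fixed order are bounded by $1$.

\begin{definition}\label{def:kernel}
A \emph{flag kernel} is a distribution $K$ on $\Hn$, smooth where $z\ne0$, such that
\begin{align}
|\partial_z^a\partial_u^bK(z,u)|&\le C_{a,b}|z|^{-2n-|a|}(|z|^2+|u|)^{-1-b},\label{K0}\\
\Big|\int\partial_z^aK(z,u)\varphi(\delta u)\,du\Big|&\le C_a|z|^{-2n-|a|},\label{K1}\\
\Big|\int\partial_u^bK(z,u)\varphi(\delta z)\,dz\Big|&\le C_b|u|^{-1-b},\label{K2}\\
\Big|\iint K(z,u)\varphi(\delta z,\delta'u)\,dz\,du\Big|&\le C\label{K3}
\end{align}
for all $a,b$, all $\delta,\delta'>0$ and all normalized bumps $\varphi$ in the variables shown. By \eqref{K3}, $K$ is tempered. The operator $Tf=f*K$ is called a \emph{flag singular integral}.
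\end{definition}

Let $\mathcal L=-\sum X_j^2$. It is shown in \cite{MRS} that flag singular integrals are bounded on $L^p$ for $1<p<\infty$, and that they include the Marcinkiewicz multipliers $m(\mathcal L,i\partial_u)$, where $(\xi\partial_\xi)^a(\eta\partial_\eta)^bm(\xi,\eta)$ is bounded for all $a,b$. Hardy space estimates are in \cite{HLS,CCLLO}. Lipschitz estimates for one-parameter kernels on $\Hn$ are classical \cite{KV,FoS}, and Yang \cite{Y} treated flag kernels on Besov spaces over $\R^2$.

The Lipschitz estimate for flag kernels on $\Hn$ is due to Han, Han, Li and Tan \cite{HHLT}, and theirs is the only earlier proof we know. They establish a Calder\'on reproducing formula for flag distributions and deduce a Littlewood--Paley characterization of the Lipschitz norm. They then use the $L^2$ boundedness of $T$, the lifting of $K$ to a product kernel on $\Hn\times\R$, almost orthogonality estimates, and approximation by $L^2$ functions. Our aim is to prove their theorem without any of these tools, by decomposing the kernel and leaving the function intact.

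For $g\in\Hn$ the first and second differences are
\[
\Delta^{(1)}_gf(x)=f(x\circ g^{-1})-f(x),\qquad
\Delta^{(2)}_gf(x)=f(x\circ g)+f(x\circ g^{-1})-2f(x).
\]
For $w\in\R$ we abbreviate $\Delta^{(\ell)}_{(0,w)}$ to $\Delta^{(\ell)}_w$. Given $\alpha_1,\alpha_2>0$, write $\alpha_i=m_i+r_i$ with $m_i$ an integer and $0<r_i\le1$. Put $\ell_i=1$ if $r_i<1$ and $\ell_i=2$ if $r_i=1$, so that $0<r_i<\ell_i$.

\begin{definition}\label{def:lip}
A function $f$ belongs to $\Lip$ if its distributional derivatives $X^I\partial_u^bf$, for $|I|\le m_1$ and $b\le m_2$, are continuous, and
\begin{equation}\label{lip}
\big\|\Delta^{(\ell_2)}_w\Delta^{(\ell_1)}_gX^I\partial_u^{m_2}f\big\|_\infty\le C|g|^{r_1}|w|^{r_2}
\qquad(|I|=m_1,\ g\in\Hn,\ w\in\R).
\end{equation}
The least such $C$ is the seminorm $\|f\|_{\Lip}$.
\end{definition}

For $\alpha_1,\alpha_2\le1$ this is exactly the definition in \cite{HHLT}. For higher orders, that paper imposes the condition on $\partial_z^{m_1}\partial_u^{m_2}f$ with $f\in C^{m_1+m_2}$. We ask only for the mixed derivatives listed above, and we read $\partial_z$ as the left-invariant horizontal gradient. With coordinate derivatives the theorem would be false for $m_1\ge1$: the function $e^{iu}$ would have seminorm zero, while its convolution with the flag kernel $e^{-|z|^2-u^2}$, a multiple of $e^{iu-|z|^2}$, would not.

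Next we say what $Tf$ means. Let $\hat\phi(\xi,\lambda)$ denote the Euclidean Fourier transform on $\R^{2n}\times\R$. The test space $\Sf$ consists of the Schwartz functions with $\int\phi(z,u)u^b\,du=0$ for all $z$ and $b$, that is, with $\hat\phi$ vanishing to infinite order on $\lambda=0$.\footnote{In \cite{HHLT} the test functions are the projections $\int\Phi(z,u-v,v)\,dv$ of product test functions $\Phi$ on $\Hn\times\R$. This is the same set. Projections have vanishing moments in $u$, and conversely one can take $\hat\Phi(\xi,\lambda,\mu)=\hat\phi(\xi,\lambda)\theta(\mu/\lambda)$ with $\theta\in C_c^\infty(0,\infty)$ and $\theta(1)=1$.} Since $\partial_u$ is an automorphism of $\Sf$, a distribution $f$ acts on $\Sf$ as soon as some $\partial_u^Nf$ is tempered:
\begin{equation}\label{pair}
\langle f,\phi\rangle=(-1)^N\langle\partial_u^Nf,\partial_u^{-N}\phi\rangle .
\end{equation}
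For tempered $f$ this is the usual pairing, and Lemma \ref{lem:growth} shows that it applies to every $f\in\Lip$. Translations and the fields $X_j$ commute with $\partial_u$, so they transpose as usual. We define $Tf$ by
\begin{equation}\label{T}
\langle Tf,\phi\rangle=\langle f,\phi*\check K\rangle,\qquad\phi\in\Sf;
\end{equation}
Section \ref{sec:main} shows that $\phi*\check K\in\Sf$. Formula \eqref{T} holds for the usual operator on $L^2$ and passes to distributional limits. It therefore gives the same operator as in \cite{HHLT}.

We now describe the pieces of the kernel. Let $\rho(\xi,\lambda)=(|\xi|^4+\lambda^2)^{1/4}$, and for $s,t\in2^{\mathbb Z}$ let
\[
\Omega_{s,t}=\big\{(\xi,\lambda):\ \tfrac12\le s\rho(\xi,\lambda)\le2,\ \ \tfrac12\le t|\lambda|\le2\big\}.
\]
Because $|\lambda|\le\rho^2$, this set is empty unless $(s,t)$ lies in
\[
\I=\{(s,t)\in2^{\mathbb Z}\times2^{\mathbb Z}:\ s^2\le8t\}.
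\]

\begin{definition}\label{def:block}
For $(s,t)\in\I$, an \emph{$(s,t)$-block} is a function $\psi$ such that $\hat\psi$ is smooth, is supported in $\Omega_{s,t}$, and satisfies
\begin{equation}\label{block}
|\partial_\xi^a\partial_\lambda^b\hat\psi|\le A_{a,b}\,s^{|a|}t^b\qquad\text{for all }a,b.
\end{equation}
\end{definition}

The constants $A_{a,b}$ are always understood to be independent of $s$ and $t$. So are the constants implied by $\lesssim$, which may depend on finitely many of the $A_{a,b}$.

\begin{theorem}\label{thm:dec}
For every flag kernel $K$ there are $(s,t)$-blocks $K_{s,t}$ such that $\langle K,\phi\rangle=\sum_{(s,t)\in\I}\langle K_{s,t},\phi\rangle$ for all $\phi\in\Sf$.
\end{theorem}

\begin{theorem}\label{thm:block}
If $f\in\Lip$ and $\psi$ is an $(s,t)$-block, then for all $I$ and $b$,
\[
\|X^I\partial_u^b(f*\psi)\|_\infty\lesssim s^{\alpha_1-|I|}\,t^{\alpha_2-b}\,\|f\|_{\Lip}.
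\]
\end{theorem}

Summing over the blocks gives the main theorem of \cite{HHLT} (Theorem 1.7 in the arXiv version).

\begin{theorem}\label{thm:main}
Let $T$ be a flag singular integral and let $\alpha_1,\alpha_2>0$. For every $f\in\Lip$, the functional $Tf$ is given by a function in $\Lip$, and
\[
\|Tf\|_{\Lip}\le C\|f\|_{\Lip}.
\]
Here $C$ depends only on $n$, $\alpha$ and finitely many of the constants in Definition \ref{def:kernel}.
\end{theorem}

In particular, the Marcinkiewicz multipliers are bounded on $\Lip$.

Several ingredients are borrowed, although we prove everything used for Theorem \ref{thm:main}. Theorem \ref{thm:dec} is a form of the multiplier characterization and dyadic decomposition of flag kernels in \cite{NRS} and \cite[Section 6]{NRSW}. Trading Euclidean derivatives of a bump for invariant vector fields is a technique of \cite[Section 3]{NRSW}. Dividing by the symbol of a difference operator is standard for Besov spaces \cite[Section 6.2]{BL}. Estimating dyadic pieces and summing is the usual route to Lipschitz bounds for pseudodifferential operators \cite[Chapter VI]{S}; see \cite{SY} for H\"older estimates for related operators of mixed type. What lets these Euclidean devices work on $\Hn$, Zygmund cases included, is the elementary identity \eqref{line} below.

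\section{Proof of Theorem \ref{thm:dec}}

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\eta(\tau)=\chi(\tau)-\chi(2\tau)$ and
\[
\eta_{s,t}(\xi,\lambda)=\eta\big(s\rho(\xi,\lambda)\big)\,\eta(t\lambda),\qquad \widehat{K_{s,t}}=\eta_{s,t}\hat K .
\]
The $\eta_{s,t}$ are supported in $\Omega_{s,t}$ and sum to $1$ where $\lambda\neq0$. They satisfy \eqref{block}, because $\eta(s\rho)$ is a fixed $C_c^\infty$ function of $(s\xi,s^2\lambda)$ and $s^2\le8t$.

Let $\phi\in\Sf$. On $\Omega_{s,t}$ every derivative of $\hat\phi$, multiplied by any polynomial, is $O(\min(1,s)(1+t)^{-M})$ for every $M$. Hence each Schwartz seminorm of $\eta_{s,t}\hat\phi$ is $O(s/(1+t))$. Since
\begin{equation}\label{sum}
\sum_{(s,t)\in\I}\frac{s}{1+t}\lesssim\sum_{t\in2^{\mathbb Z}}\frac{\sqrt t}{1+t}<\infty,
\end{equation}
the series $\sum\eta_{s,t}\hat\phi$ converges to $\hat\phi$ in $\mathcal S$. This gives the stated identity.

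It remains to show that $\hat K$ satisfies \eqref{block} near $\Omega_{s,t}$. Put $\varepsilon=s^2/t$ and $K'(z,u)=s^{2n}tK(sz,tu)$. Then $K'$ satisfies \eqref{K1}--\eqref{K3} with the same constants, and it satisfies \eqref{K0} with $\varepsilon|z|^2+|u|$ in place of $|z|^2+|u|$. On the rescaled set $\Omega_{s,t}$ we have
\[
|\xi|\le2,\qquad \tfrac12\le|\lambda|\le2,\qquad |\xi|^4+\varepsilon^2\lambda^2\ge\tfrac1{16}.
\]
So it suffices to bound the Fourier transform of $H=z^au^bK'$, for each $a$ and $b$, on the open set where
\[
|\xi|<3,\qquad \tfrac13<|\lambda|<3,\qquad\text{and either }\ \varepsilon>\tfrac1{16}\ \text{ or }\ |\xi|>\tfrac13 .
\]
Let $\chi_1=\chi(|z|)$ and $\chi_2=\chi(u)$, and fix $N>|a|+b$. We split $H$ into three parts.

(i) The transform of $\chi_1\chi_2H$ is $K'$ tested against a bounded multiple of a dilated bump. It is bounded by \eqref{K3}.

(ii) The transform of $\chi_1(1-\chi_2)H$ is the transform in $u$ of
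\[
u^b(1-\chi_2)\int K'(z,u)\,z^a\chi_1e^{-iz\cdot\xi}\,dz .
\]
By \eqref{K2}, the $N$th derivative of this function is $O((1+|u|)^{b-1-N})$, which is integrable. So the transform is $O(|\lambda|^{-N})$.

(iii) Consider $(1-\chi_1)H$. If $\varepsilon>\frac1{16}$, then \eqref{K0} bounds its $N$th derivative in $u$ by $C|z|^{|a|-2n}(|z|^2+|u|)^{b-1-N}$. This is integrable over $|z|\ge1$, so the transform is $O(|\lambda|^{-N})$. Otherwise $|\xi|>\frac13$, and we split once more. The transform of $(1-\chi_1)\chi_2H$ is $O(|\xi|^{-N})$ by the argument of (ii), with $z$ and $u$ exchanged and \eqref{K1} in place of \eqref{K2}. Finally, \eqref{K0} gives
\[
\big|\nabla_z^N\partial_u^N\big[(1-\chi_1)(1-\chi_2)H\big]\big|\lesssim(1+|z|)^{|a|-2n-N}(1+|u|)^{b-1-N},
\]
so the transform of this last piece is $O(|\xi|^{-N}|\lambda|^{-N})$. \qed

\section{Proof of Theorem \ref{thm:block}}

Let $\psi$ be an $(s,t)$-block. Fourier inversion gives, for every $N$,
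\begin{equation}\label{decay}
|\psi(z,u)|\lesssim s^{-2n}t^{-1}\big(1+|z|/s+|u|/t\big)^{-N}.
\end{equation}
It is immediate from Definition \ref{def:block} that $\check\psi$, $s\partial_{z_j}\psi$, $(z_j/s)\psi$ and $(t\partial_u)^{\pm1}\psi$ are blocks. Since $s^2\le8t$, so are $s^2\partial_u\psi$ and
\begin{equation}\label{sX}
sX_j\psi=s\partial_{z_j}\psi+s^2\partial_u(c_j\psi/s).
\end{equation}

For $v\in\R^{2n+1}$ let $D_vf(x)=f(x+v)+f(x-v)-2f(x)$ be the \emph{Euclidean} second difference. Put $v_0=(0,s^2)$ and $v_j=(se_j,0)$ for $1\le j\le2n$.

\begin{lemma}\label{lem:div}
Every $(s,t)$-block $\psi$ can be written in each of the two forms
\[
{\rm(a)}\quad\psi=\sum_{j=1}^{2n}sX_j\psi_j,\qquad\qquad{\rm(b)}\quad\psi=\sum_{j=0}^{2n}D_{v_j}\Delta^{(2)}_t\psi',
\]
where the $\psi_j$ and $\psi'$ are $(s,t)$-blocks.
\end{lemma}

\begin{proof}
Consider the symbols
\[
\sigma_1=s^2|\xi|^2+s^4\lambda^2,\qquad
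\sigma_2=16\sin^2\frac{t\lambda}2\Big(\sin^2\frac{s^2\lambda}2+\sum_{j=1}^{2n}\sin^2\frac{s\xi_j}2\Big).
\]
On $\Omega_{s,t}$ both satisfy the bounds \eqref{block}. Moreover $\sigma_2\gtrsim\sigma_1\gtrsim1$ there, since $t|\lambda|\ge\frac12$ and all the sines have arguments in $[-2,2]$. Hence $\hat\psi/\sigma_1$ and $\hat\psi/\sigma_2$ are Fourier transforms of blocks.

As $\sigma_2$ is the symbol of $\sum_jD_{v_j}\Delta_t^{(2)}$, this proves (b). Dividing by $\sigma_1$ gives $\psi=\sum_{j\ge1}s\partial_{z_j}\phi_j+s^2\partial_u\phi_0$ with blocks $\phi_j$. By \eqref{sX} we may replace each $\partial_{z_j}$ by $X_j$, at the cost of changing the block $\phi_0$. Now (a) follows from $4s^2\partial_u=[sX_{n+1},sX_1]$.
\end{proof}

We turn to the theorem, and assume $\|f\|_{\Lip}\le1$. We have
\[
X^I\partial_u^b(f*\psi)=f*X^I\partial_u^b\psi,\qquad f*\psi(x)=\langle f(x\circ\cdot),\check\psi\rangle .
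\]
Here $s^{|I|}t^bX^I\partial_u^b\psi$ is a block, and left translation preserves the seminorm of $f$. So it is enough to prove that
\begin{equation}\label{key}
|\langle f,\psi\rangle|\lesssim s^{\alpha_1}t^{\alpha_2}\qquad\text{for every $(s,t)$-block }\psi.
\end{equation}
Applying Lemma \ref{lem:div}(a) $m_1$ times, we write $\psi=s^{m_1}t^{m_2}\sum_{|I|=m_1}X^I\partial_u^{m_2}\psi_I$ with blocks $\psi_I$. Moving these derivatives onto $f$ reduces \eqref{key} to the case $m_1=m_2=0$. In that case, since $\Delta^{(2)}_g=\Delta^{(1)}_g+\Delta^{(1)}_{g^{-1}}$, we have
\[
\|\Delta^{(2)}_g\Delta^{(2)}_wf\|_\infty\le4|g|^{r_1}|w|^{r_2}
\]
whatever the values of $\ell_1$ and $\ell_2$.

Now let $x=(z,u)$ and $v=(z',u')$. The group law gives
\begin{equation}\label{line}
x\pm v=x\circ g^{\pm1},\qquad\text{where } g=\big(z',\,u'-2\im(z\bar z')\big).
\end{equation}
Thus, at the point $x$, the Euclidean difference $D_v$ is the group difference $\Delta_g^{(2)}$. For $v=v_j$ we have $|g|^2\le s^2+2s|z|$, so
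\[
|D_{v_j}\Delta_t^{(2)}f(z,u)|\le4(s+|z|)^{r_1}t^{r_2}.
\]
Lemma \ref{lem:div}(b) and \eqref{decay} then give
\[
|\langle f,\psi\rangle|=\Big|\sum_j\int\big(D_{v_j}\Delta^{(2)}_tf\big)\,\psi'\Big|
\lesssim t^{r_2}\iint(s+|z|)^{r_1}|\psi'(z,u)|\,dz\,du\lesssim s^{r_1}t^{r_2},
\]
which is \eqref{key}. \qed

\medskip
We still have to check that the pairing \eqref{pair} is defined. This matters only when $f$ is not of polynomial growth.

\begin{lemma}\label{lem:growth}
If $f\in\Lip$, then $\partial_u^{m_2+2}f$ is tempered.
\end{lemma}

\begin{proof}
Let $h=\partial_u^{m_2}f$ and $h_w=\Delta^{(2)}_wh$. All bounds below are uniform in $|w|\le1$. For $|I|=m_1$, the function $X^Ih_w$ is locally bounded, and its second differences with $|g|\le1$ are bounded. Summing along $0,g,g^2,\dots$ shows that it has polynomial growth. Any $x$ is reached from $0$ by following the flows of the $\pm X_j$ for a total time $O(|x|)$. Integrating $m_1$ times along such paths shows that $h_w$ has polynomial growth. Finally, if $\theta\in C_c^\infty(-1,1)$ has integral $1$, then
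\[
2\partial_u^2h=\int\theta''(w)h_w\,dw-\partial_u^2\int\theta(w)h_w\,dw .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume $\|f\|_{\Lip}\le1$ and put $f_{s,t}=f*K_{s,t}$. Theorems \ref{thm:dec} and \ref{thm:block} give
\begin{equation}\label{fst}
\|X^I\partial_u^bf_{s,t}\|_\infty\lesssim s^{\alpha_1-|I|}t^{\alpha_2-b}\qquad\text{for all }I,b.
\end{equation}
Step 1 proves the Lipschitz estimate for the series $\sum f_{s,t}$. Steps 2 and 3 check that this series is $Tf$ and is represented by a function.

\medskip\noindent\emph{Step 1: the estimate.}
For $g=(z',u')$, the curve $\tau\mapsto x\circ(\tau z',\tau u')$ is an integral curve of the left-invariant field $V_g=\sum z'_jX_j+u'\partial_u$. Hence, for smooth $h$ and $\ell=1,2$,
\[
\|\Delta_g^{(\ell)}h\|_\infty\le\min\big(4\|h\|_\infty,\ \|V_g^\ell h\|_\infty\big).
\]
In \eqref{fst}, each application of $V_g$ costs a factor $|z'|/s+|u'|/t$. This is $\lesssim|g|/s$ when $|g|\le s$, because $s^2\le8t$. Each application of $w\partial_u$ costs $|w|/t$. Therefore, for $|I|=m_1$,
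\begin{equation}\label{est}
\begin{split}
\sum_{(s,t)\in\I}&\big\|\Delta_w^{(\ell_2)}\Delta_g^{(\ell_1)}X^I\partial_u^{m_2}f_{s,t}\big\|_\infty\\
&\lesssim\sum_{s\in2^{\mathbb Z}}s^{r_1}\min\Big(1,\frac{|g|}s\Big)^{\ell_1}\ \sum_{t\in2^{\mathbb Z}}t^{r_2}\min\Big(1,\frac{|w|}t\Big)^{\ell_2}
\lesssim|g|^{r_1}|w|^{r_2},
\end{split}
\end{equation}
since $0<r_i<\ell_i$.

\medskip\noindent\emph{Step 2: the series is $Tf$.}
Let $\phi\in\Sf$ and let $k\ge0$ be an integer. By Lemma \ref{lem:div}(a), $K_{s,t}=st^{-k}\sum_jX_j\partial_u^{-k}\psi_j$ with blocks $\psi_j$. Thus
\[
\phi*\check K_{s,t}(x)=\int\phi(x\circ y)K_{s,t}(y)\,dy=\pm\, st^{-k}\sum_j\int(X_j\partial_u^{-k}\phi)(x\circ y)\,\psi_j(y)\,dy .
\]
Fix a Schwartz seminorm. On right translates by $y$ it grows at most like $(1+|y|)^L$, where the integer $L$ depends only on the seminorm. By \eqref{decay}, the seminorm of $\phi*\check K_{s,t}$ is therefore $O(st^{-k}(1+t)^L)$. Taking $k=0$ for $t\le1$ and $k=L+1$ for $t>1$, we get $O(s/(1+t))$.

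By \eqref{sum}, the series $\sum\phi*\check K_{s,t}$ converges in $\Sf$. Its sum is $\phi*\check K$, by Theorem \ref{thm:dec} applied to $\phi(x\circ\cdot)$. So \eqref{T} makes sense, and
\begin{equation}\label{series}
\langle Tf,\phi\rangle=\sum_{(s,t)\in\I}\langle f_{s,t},\phi\rangle .
\end{equation}

\medskip\noindent\emph{Step 3: a continuous representative.}
As always with homogeneous Lipschitz spaces, we must subtract Taylor polynomials at large scales. Let $k_i=m_i+\ell_i$, so that $k_i>\alpha_i$, and give the monomial $z^au^b$ the degree $|a|+2b$. For $t\le1$ put $F_{s,t}=f_{s,t}$. For $t>1$ put
\[
F_{s,t}=J^{k_2}(h-P),\qquad h=\partial_u^{k_2}f_{s,t},\qquad Jh(z,u)=\int_0^uh(z,v)\,dv .
\]
Here $P=0$ if $s\le1$, and if $s>1$ then $P$ consists of the terms of degree less than $k_1$ in the Taylor series of $h$ at the origin.

This change does not affect \eqref{est}. Indeed, $p=f_{s,t}-F_{s,t}$ satisfies $\partial_u^{k_2}p=P$, so $\Delta_w^{(\ell_2)}\partial_u^{m_2}p$ is a polynomial of degree less than $k_1$. Applying $X^I$ with $|I|=m_1$ leaves a polynomial of degree less than $\ell_1$, and $\Delta_g^{(\ell_1)}$ annihilates it.

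We claim that $F=\sum F_{s,t}$ converges locally uniformly, together with its derivatives $X^I\partial_u^b$ for $|I|\le m_1$ and $b\le m_2$. For the terms with $t\le1$ this is immediate from \eqref{fst}. For those with $t>1$ it suffices to show that, on each ball about the origin,
\begin{equation}\label{taylor}
|\partial_z^a\partial_u^b(h-P)|\lesssim\min(s^{r_1},s^{\alpha_1-k_1})\,t^{\alpha_2-k_2}\qquad(|a|\le m_1,\ b\ge0),
\end{equation}
since the right side is summable over $s>0$ and $t>1$.

Because $\partial_{z_j}=X_j-c_j\partial_u$, the operator $\partial_z^a$ is a combination, with polynomial coefficients, of operators $X^I\partial_u^c$ with $|I|\le|a|\le|I|+2c$. For $s\le1$, \eqref{taylor} now follows from \eqref{fst}. For $s>1$, \eqref{fst} and $s^2\le8t$ give, on the ball and for all $a,b$,
\[
|\partial_z^a\partial_u^bh|\lesssim s^{\alpha_1-|a|-2b}\,t^{\alpha_2-k_2}.
\]
So the derivatives of $h-P$ with $|a|+2b\ge k_1$ are $O(s^{\alpha_1-k_1}t^{\alpha_2-k_2})$. The remaining ones vanish at the origin. They obey the same bound by the mean value theorem and downward induction on $|a|+2b$. This proves the claim, and \eqref{est} then gives $F\in\Lip$ with $\|F\|_{\Lip}\lesssim1$.

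To identify $F$, let $N=k_1+k_2$, so that $\partial_u^NF_{s,t}=\partial_u^Nf_{s,t}$. By \eqref{fst}, both $\sum_{t\le1}f_{s,t}$ and $\sum_{t>1}\partial_u^Nf_{s,t}$ converge uniformly on $\Hn$. Hence $\partial_u^NF=\sum\partial_u^Nf_{s,t}$ in $\mathcal S'$, and \eqref{pair} and \eqref{series} show that $F$ represents $Tf$.

Finally, the seminorm does not depend on the representative. Two representatives in $\Lip$ agree on $\Sf$, so their difference $q$ is a polynomial in $u$. Then $\Delta_w^{(\ell_2)}\Delta_g^{(\ell_1)}X^I\partial_u^{m_2}q(x)$ is a polynomial in $w$ that is divisible by $w^{\ell_2}$ and is $O(|w|^{r_2})$, so it vanishes. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
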